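\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bD}{\pmb{D}}
\newcommand{\br}{\pmb{r}}
\newcommand{\bw}{\pmb{w}}
\newcommand{\bn}{\pmb{n}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{An Optimal Space-Time Solver for Diffusion Problems\\ in Mixed Formulations with Local Time Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
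We study mixed finite element discretizations of the diffusion equation in which every subdomain, or every element, advances with its own implicit time steps. The time discretization is the discontinuous Galerkin method of any degree $q$, and the time grids are nested but need not be graded. We prove an inf-sup condition with a constant that depends on $q$ only. We then construct an iteration that halves the error with a bounded number of passes through a family of stationary reaction-diffusion problems, whose sizes add up to at most the number $N$ of space-time unknowns. The bound is independent of the mesh, the number of subdomains, the ratios of the time steps, the final time and the coefficients. The system is thus solved to accuracy $\varepsilon$ in $O(N\log(1/\varepsilon))$ operations whenever the stationary problems have optimal preconditioners. For lowest order elements, $O(N\log^3N\log(1/\varepsilon))$ expected operations suffice for arbitrary contrasts. Error estimates in time follow, again with constants that depend on $q$ only.
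\end{abstract}

\noindent\textbf{Key words.} mixed formulations, local time stepping, space-time domain decomposition, discontinuous Galerkin method, inf-sup stability, optimal complexity

\section{Introduction}

When a diffusion problem couples materials whose time scales differ by orders of magnitude, as happens around an underground waste repository, one wants short time steps in a few places and long ones elsewhere. Stiffness calls for implicit steps, and the unknowns on the different time grids are then coupled in one nonsymmetric linear system. The saving in unknowns becomes a saving in work only if this system can be solved at a cost comparable to its size. We prove that it can, by reducing it to stationary problems of the same total size.

A first line of earlier work uses global-in-time domain decomposition. Hoang, Jaffr\'e, Japhet, Kern and Roberts \cite{HJJKR} wrote the mixed problem, with one time grid per subdomain, as a problem on the space-time interfaces. They solved it with a Neumann-Neumann preconditioner or by optimized Schwarz waveform relaxation. Their experiments indicate that accuracy in time is retained and that large jumps in the coefficients are tolerated. They did not bound the rate of convergence or pursue its independence of the number of subdomains, and their iteration counts grow with the final time. Jayadharan, Kern, Vohral\'ik and Yotov \cite{JKVY} extended the first method to mortar spaces and higher degree. They proved well-posedness, error estimates and a mesh-dependent bound for GMRES on the interface. Rates for substructuring waveform relaxation are known in special geometries \cite{GKM,BGKL} and for a modified iteration on two Lipschitz subdomains \cite{EH}. Other error analyses of implicit schemes with local steps are given in \cite{ELV,Logg,HJS,SR}.

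A second line uses space-time preconditioning. Uniform rates are available when all unknowns share one time grid \cite{Andreev,NS}. With local refinement in space and time, optimal or nearly optimal solvers are known for minimal residual methods \cite{SVW,DSS}. These replace time stepping by a different discretization, which is neither causal nor locally conservative, and their analysis does not address high contrast. One may also observe that the lowest order time stepping scheme with two-point fluxes has a matrix that is diagonally dominant by rows and columns, so that the randomized algorithms of \cite{Cohen} apply to it. This observation gives no stability estimate and is confined to lowest order. We know of no earlier uniform rate of convergence for the time stepping scheme itself on general local time grids.

In this work we keep the scheme unchanged. It is the Steklov-Poincar\'e discretization of \cite{HJJKR}, in any degree $q$, with the interface unknown on the coarser of the two adjacent grids. We assume that the time grids are nested. Apart from this, each element may have its own steps, and neighboring steps may have any ratio. We prove three results, with constants that depend only on $q$.
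\begin{itemize}
\item The scheme is inf-sup stable in a norm that controls the flux and half a time derivative of the concentration (Theorem~\ref{thm:stab}).
\item A fixed number of sweeps halves the algebraic error (Theorem~\ref{thm:solver}). A sweep solves one stationary problem, with $q+1$ right-hand sides, for each time interval, on the part of the domain that is refined in that interval. The solves may be inexact. Any stationary preconditioner therefore passes its scalability and robustness on to the space-time problem.
\item Up to a logarithm, the solution is a best approximation of the solution computed with the fine steps everywhere. The concentration converges with the optimal order $q+1$ in the largest step, without any condition linking the time steps to the mesh (Theorems~\ref{thm:quasi} and~\ref{thm:order}).
\end{itemize}

Two familiar ideas lie behind the proofs. The Hilbert transform in time makes parabolic problems coercive \cite{Kaplan,SZ,EH}, and wavelets in time turn parabolic norms into sums of reaction-diffusion norms \cite{Andreev,SVW}. Neither applies directly here. The Hilbert transform does not preserve local time grids, and projecting it onto them gives no control of the energy when diffusion is strong. Discontinuous wavelets are not stable in $H^{1/2}$. We replace the Hilbert transform by an operator that moves information only from fine to coarse time scales. It resembles the dyadic shift of Petermichl \cite{Pet}, and its positivity comes from a telescoping identity. We then show that the part of the time derivative that is unbounded in our norm is triangular, so that it can be treated by substitution.

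Section~\ref{sec:model} introduces the model problem and Section~\ref{sec:time} the scheme. Stability is proved in Section~\ref{sec:stab}. The solver is constructed in Section~\ref{sec:solver}, and accuracy in time is studied in Section~\ref{sec:acc}.

\section{A model problem}\label{sec:model}

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a polytope and let $T>0$. We seek a concentration $c$ and a flux $\br$ such that
\begin{equation}\label{eq:pde}
\omega\partial_tc+\nabla\cdot\br=f,\qquad \bD^{-1}\br+\nabla c=0\qquad\text{in }\Omega\times(0,T),
\end{equation}
with $c=0$ on $\partial\Omega$ and $c(\cdot,0)=c_0$. The data $f$ and $c_0$ are square integrable. The porosity $\omega$ and the symmetric tensor $\bD$ are independent of time, measurable, bounded and uniformly positive. None of their bounds will enter our constants.

We take a conforming mesh of simplices or parallelepipeds $K$ and use Raviart-Thomas elements of any order in hybridized form \cite{AB}. Let $\Sigma(K)$ be the local flux space. Let $V$ be the space of pairs $u=(c,\lambda)$, where $c|_K\in\nabla\cdot\Sigma(K)$ and $\lambda$ belongs on each interior face $F$ to the space of normal traces. We put $\lambda=0$ on $\partial\Omega$. The flux $\br(u)|_K\in\Sigma(K)$ is defined by
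\begin{equation}\label{eq:flux}
(\bD^{-1}\br(u),\bw)_K=(c,\nabla\cdot\bw)_K-\langle\lambda,\bw\cdot\bn_K\rangle_{\partial K}\qquad\forall\bw\in\Sigma(K).
\end{equation}
For $u=(c,\lambda)$ and $v=(\mu,\eta)$ in $V$ we set
\[
m(u,v)=(\omega c,\mu)_\Omega,\qquad
a(u,v)=(\bD^{-1}\br(u),\br(v))_\Omega
=\sum_K\big\{(\nabla\cdot\br(u),\mu)_K-\langle\br(u)\cdot\bn_K,\eta\rangle_{\partial K}\big\}.
\]
Both forms are symmetric, $m$ is positive semidefinite and $a$ is positive definite. The problem semi-discrete in space is to find $u_h(t)\in V$ such that
\begin{equation}\label{eq:semi}
m(u_h',v)+a(u_h,v)=(f,\mu)_\Omega,\qquad m(u_h(0),v)=(\omega c_0,\mu)_\Omega\qquad\forall v\in V.
\end{equation}
We write $|u|=m(u,u)^{1/2}$ and, for functions of time,
\[
\|u\|_I^2=\int_I|u|^2,\qquad \|u\|=\|u\|_{(0,T)},\qquad \|u\|_a^2=\int_0^Ta(u,u).
\]
Thus $\|u\|$ and $\|u\|_a$ are weighted $L^2$ norms of the concentration and of the flux. Linear maps defined for scalar functions of time act on $V$-valued functions componentwise. A quadratic inequality for scalar functions remains true with products replaced by $m$ or by $a$, as one sees in a basis of $V$ that diagonalizes the form.

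\section{Nonconforming time discretizations}\label{sec:time}

\subsection{The scheme}
Each element $K$ and each interior face $F$ carries a partition $\cT_K$ or $\cT_F$ of $(0,T]$. We require that $\cT_K$ refine $\cT_F$ when $F\subset\partial K$, as in \cite{JKVY}. Fix $q\ge0$. Let $X$ be the space of $V$-valued functions whose components on $K$ and on $F$ are piecewise polynomials of degree at most $q$ on $\cT_K$ and on $\cT_F$, and let $N=\dim X$.

Functions are extended by zero outside $(0,T]$. We write $[u](t)=u(t^+)-u(t^-)$ for the jump and $u'$ for the piecewise derivative, and we define
\[
b(u,v)=\int_0^Tm(u',v)+\sum_{0\le t<T}m\big([u](t),v(t^+)\big),\qquad B(u,v)=b(u,v)+\int_0^Ta(u,v).
\]
The discontinuous Galerkin scheme \cite{Thomee} is to find $U\in X$ such that
\begin{equation}\label{eq:scheme}
B(U,v)=\ell(v):=\int_0^T(f,\mu)_\Omega+(\omega c_0,\mu(0^+))_\Omega\qquad\forall v=(\mu,\eta)\in X.
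\end{equation}
The flux $\br(U)|_K$ is piecewise polynomial on $\cT_K$. Testing with $\mu$ gives the mass balance in $K$, and testing with $\eta$ imposes flux continuity across $F$ weakly on each step of $\cT_F$. Suppose that $q=0$, that the grid is the same throughout each subdomain, and that each interface carries the coarser adjacent grid. Then \eqref{eq:scheme} is the nonconforming scheme of Method~1 in \cite[Section~5]{HJJKR}.

Integration by parts gives
\begin{equation}\label{eq:energy}
B(u,u)=\|u\|_a^2+\tfrac12J(u)^2,\qquad J(u)^2=\sum_{0\le t\le T}|[u](t)|^2,
\end{equation}
so \eqref{eq:scheme} has a unique solution.

To describe the grids, start from a partition $\cR$ of $(0,T]$ into intervals, called \emph{roots}, and split intervals recursively a finite number of times. Splitting $I=(\alpha_I,\beta_I]$ at $\gamma_I$ produces the left child $I^-=(\alpha_I,\gamma_I]$ and the right child $I^+=(\gamma_I,\beta_I]$. We require $|I^\pm|\ge|I|/4$. Let $\cD$ be the family of all intervals obtained, roots included, and $\cD^\circ$ the family of those that are split. The others are \emph{leaves}, and their endpoints are the \emph{nodes}. Roots have generation $0$, and $L\ge1$ denotes the number of generations.

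\begin{assumption}[nested grids]\label{ass}
All the partitions $\cT_K$ and $\cT_F$ consist of members of one such family $\cD$.
\end{assumption}

This covers all grids obtained from a common coarse grid by local bisection, with a refined region that may move in time. It also covers uniform steps $\Delta t$, $\Delta t/n_1$, $\Delta t/(n_1n_2),\dots$ for any integers $n_i$, since a group of $n$ equal steps can be split into groups of $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ steps. An example is the repository test of \cite{HJJKR}, with steps of $10{,}000$ and $2000$ years. Remark~\ref{rem:lock} shows what can go wrong without nestedness.

From now on Assumption~\ref{ass} is in force, and \emph{$C,C_0,C_1,\dots$ denote positive constants that depend only on $q$}.

\subsection{Decomposition into time scales}
For $I\in\cD$ let $\Pi_I$ be the $L^2(I)$ projection onto the polynomials $\PP_q(I)$ of degree at most $q$, and let $\Pi_\cR$ equal $\Pi_R$ on each root $R$. For $I\in\cD^\circ$, a \emph{piece on $I$} is a function that vanishes outside $I$ and is a polynomial of degree at most $q$ on $I^-$ and on $I^+$. The scalar pieces orthogonal to $\PP_q(I)$ form a space $W_I$ of dimension $q+1$. These are the multiwavelets of Alpert \cite{Alpert}, or the Haar functions if $q=0$. We denote by $\delta_I$ the $L^2$ projection onto $W_I$.

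An element or face is \emph{active in $I$} if its grid has $\gamma_I$ as a node. Its grid then subdivides $I^-$, $I^+$ and every ancestor of $I$. Let $V_I\subset V$ be spanned by the unknowns of the active elements and faces. Then $V_{I'}\subset V_I$ whenever $I'\subset I$, the space $X$ contains every piece on $I$ with values in $V_I$, and
\begin{equation}\label{eq:decomp}
X=\bigoplus_{R\in\cR}\big(\PP_q(R)\otimes V\big)\ \oplus\ \bigoplus_{I\in\cD^\circ}\big(W_I\otimes V_I\big).
\end{equation}
This decomposition is orthogonal for both $\int m$ and $\int a$.

For a family $\chi=(\chi_I)_{I\in\cD^\circ}$ of pieces and a node $t$ we put
\[
\sigma_t^-(\chi)=\sum_{\beta_I=t}\chi_I(t^-),\qquad \sigma_t^+(\chi)=\sum_{\alpha_I=t}\chi_I(t^+),
\]
\[
S(\chi)^2=\sum_{I\in\cD^\circ}|I|^{-1}\|\chi_I\|_I^2+\sum_t\big(|\sigma_t^-(\chi)|^2+|\sigma_t^+(\chi)|^2\big).
\]
For $u\in X$ we write $\sigma_t^\pm(u)$ and $S(u)$ for these quantities with $\chi_I=\delta_Iu$, and we set $d_I(u)=|I|^{-1/2}\|\delta_Iu\|_I$. The sum of the $d_I(u)^2$ is a discrete counterpart of the squared $H^{1/2}$ seminorm in time. Our norm is defined by
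\begin{equation}\label{eq:norm}
\tn{u}^2=\|u\|_a^2+|u|_*^2,\qquad |u|_*^2=S(u)^2+J(u)^2+E(u)^2,\qquad E(u)^2=\sum_{R\in\cR}|R|\,\|(\Pi_Ru)'\|_R^2.
\end{equation}
It controls in particular the flux and the final concentration. We use the inverse inequalities for pieces without comment: $|\chi_I(t^\pm)|\le C|I|^{-1/2}\|\chi_I\|_I$ and $\|\chi_I'\|_I\le C|I|^{-1}\|\chi_I\|_I$.

We need a few identities for $u\in X$. On $I\in\cD$ let $\varrho_I=u-\Pi_Iu$, which is the sum of the $\delta_{I'}u$ over the split intervals $I'\subseteq I$. Dropping the index of $\alpha_I,\beta_I,\gamma_I$, we set
\[
p_I=\varrho_I(\beta^-),\qquad s_I=\varrho_I(\alpha^+),\qquad\text{and, if $I$ is split,}\quad z_I=\varrho_I(\gamma^-).
\]
For a leaf, $p_I=s_I=0$. For a split interval, $\varrho_I=\delta_Iu+\varrho_{I^\pm}$ on $I^\pm$, whence
\begin{equation}\label{eq:rec}
\begin{aligned}
p_I&=\delta_Iu(\beta^-)+p_{I^+},& s_I&=\delta_Iu(\alpha^+)+s_{I^-},\\
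p_{I^-}&=z_I-\delta_Iu(\gamma^-),\qquad& s_{I^+}&=z_I+[u](\gamma)-\delta_Iu(\gamma^+).
\end{aligned}
\end{equation}
Let $I_t^-$ and $I_t^+$ be the largest members of $\cD$ that end and start at $t$. They are roots if $t$ is a node of $\cR$. Otherwise $t=\gamma_I$ for exactly one $I$, and $I_t^\pm=I^\pm$. Since $\sigma_t^-(u)=p_{I_t^-}$ and $\sigma_t^+(u)=s_{I_t^+}$, we have
\begin{equation}\label{eq:S}
S(u)^2=\sum_{I\in\cD^\circ}\big(d_I(u)^2+|p_{I^-}|^2+|s_{I^+}|^2\big)+\sum_{R\in\cR}\big(|p_R|^2+|s_R|^2\big).
\end{equation}
Finally, if $\psi$ is a piece on $I$ orthogonal to $\PP_{q-1}(I)$, with $\PP_{-1}=\{0\}$, then
\begin{multline}\label{eq:ibp}
b(u,\psi)=m\big(p_I,\psi(\beta^-)\big)-m\big(s_I,\psi(\alpha^+)\big)-\int_Im(\delta_Iu,\psi')\\
-m\big(z_I,[\psi](\gamma)\big)+m\big([u](\alpha),\psi(\alpha^+)\big).
\end{multline}
Indeed, the last term is the jump term at $\alpha$. In the remaining terms of $b(u,\psi)$ we may replace $u$ by $\varrho_I$, because $\Pi_Iu$ has no jump inside $I$ and its derivative is orthogonal to $\psi$. We then integrate by parts and use that $\varrho_{I^\pm}$ is orthogonal to $\psi'$.

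\section{Uniform stability}\label{sec:stab}

\begin{theorem}\label{thm:stab}
For every $u\in X$,
\[
\tn{u}\le C\sup_{0\ne v\in X}\frac{B(u,v)}{\tn{v}},
\]
with $C$ depending only on $q$.
\end{theorem}

The energy identity \eqref{eq:energy} controls $\|u\|_a$ and $J(u)$. The difficulty is to control $S(u)$, and we do so in three steps. Lemma~\ref{lem:local} constructs a test function on one interval, Lemma~\ref{lem:synth} bounds sums of pieces, and Lemma~\ref{lem:H} assembles the local test functions into a substitute for the Hilbert transform.

\begin{lemma}[Local test functions]\label{lem:local}
For each $I\in\cD^\circ$ there is a linear map $\Psi_I$ from $W_I$ to the scalar pieces on $I$ such that $\psi=\Psi_I\delta$ satisfies
\begin{equation}\label{eq:psi}
\psi\perp\PP_{q-1}(I),\qquad \psi(\alpha^+)=-\delta(\alpha^+),\qquad \psi(\beta^-)=\delta(\beta^-),\qquad \|\psi\|_{L^2(I)}\le C\|\delta\|_{L^2(I)},
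\end{equation}
and such that the quadratic form
\[
Q(\delta,z)=\tfrac12\delta(\alpha^+)^2+\tfrac12\delta(\beta^-)^2-\int_I\delta\psi'-z[\psi](\gamma)+\tfrac12\big(z-\delta(\gamma^-)\big)^2+\tfrac12\big(z-\delta(\gamma^+)\big)^2
\]
satisfies $Q(\delta,z)\ge C^{-1}\big(|I|^{-1}\|\delta\|_{L^2(I)}^2+z^2\big)$ for all $\delta\in W_I$ and $z\in\mathbb R$.
\end{lemma}

\begin{proof}
By scaling we may take $I=(0,1]$ and $\gamma\in[1/4,3/4]$.

Let $q=0$. Then $\delta$ takes values $x$ on $I^-$ and $y$ on $I^+$, with $\gamma x+(1-\gamma)y=0$, so that $\|\delta\|_{L^2}^2=-xy$. Let $\psi$ take the values $-x$ and $y$. Then $Q=(z-x-y)^2-2xy$, and the claim follows.

Let $q\ge1$. Denote by $P$, $P^-$, $P^+$ the Legendre polynomials of degree $q$ on $I$, $I^-$, $I^+$, equal to $1$ at the right endpoint and extended by zero. No nonzero combination of $P^-$ and $P^+$ is a polynomial of degree at most $q$ on $I$, since it has at least $2q$ zeros. Hence the functions
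\begin{equation}\label{eq:Wpp}
\delta=(1-\Pi_I)(xP^-+yP^+)=xP^-+yP^+-gP,\qquad g=\gamma^{q+1}x+(1-\gamma)^{q+1}y,
\end{equation}
form a subspace $W''$ of $W_I$ of dimension $2$. Its orthogonal complement $W'$ in $W_I$ has dimension $q-1$ and consists of the elements of $W_I$ that have degree at most $q-1$ on $I^\pm$.

Let $Y$ be the space of pieces that are continuous at $\gamma$ and orthogonal to $\PP_{q-1}(I)$. It has dimension $q+1$. Integration by parts shows that the elements of $Y$ vanishing at $0$ and $1$ are exactly the primitives $\int_0^tw$ with $w\in W'$. They form a space of dimension $q-1$, so the two endpoint values can be prescribed freely in $Y$. Let $\Psi^0\delta$ be the element of $Y$ of least $L^2$ norm with the endpoint values required in \eqref{eq:psi}, and let $Q^0$ be the corresponding form.

For $\delta$ as in \eqref{eq:Wpp} we have $\delta(1)=y-g$ and $(-1)^q\delta(0)=x-g$. With $\psi=\Psi^0\delta$, both $\int P^\pm\psi'$ and $\int P'\psi$ vanish, so
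\[
-\int_I\delta\psi'=g\int_IP\psi'=g\big(\psi(1)-(-1)^q\psi(0)\big)=g(x+y-2g).
\]
Therefore
\[
Q^0(\delta,z)=\tfrac12(x^2+y^2)-g^2+\tfrac12\big(z-\delta(\gamma^-)\big)^2+\tfrac12\big(z-\delta(\gamma^+)\big)^2.
\]
Since $g^2\le(\gamma^4+(1-\gamma)^4)(x^2+y^2)\le\frac13(x^2+y^2)$, the form $Q^0$ is positive definite on $W''\times\mathbb R$.

For general $\delta\in W_I$ let $w$ be its component in $W'$, and put $\Psi_I\delta=\Psi^0\delta-\Lambda\int_0^tw$. This keeps the endpoint values and gives $Q=Q^0+\Lambda\|w\|_{L^2}^2$, which is positive definite on $W_I\times\mathbb R$ for $\Lambda$ large. In terms of Legendre coefficients on $I^\pm$, all the spaces above are defined by linear conditions of constant rank that depend continuously on $\gamma\in[1/4,3/4]$. Hence $\Lambda$ and the constants can be chosen independently of $\gamma$.
\end{proof}

\begin{lemma}[Sums of pieces]\label{lem:synth}
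Let $\chi_I$ be a piece on $I$ with values in $V_I$ for each $I\in\cD^\circ$, and let $v=\sum_I\chi_I$. Then $|v|_*\le CS(\chi)$.
\end{lemma}

\begin{proof}
For $I\in\cD$ put $v_I=\sum_{I'\subseteq I}\chi_{I'}$ and $g_I=|I|^{-1/2}\|v_I\|_I$. The split intervals $k$ generations below $I$ form a disjoint family $\cD_k(I)$, and their lengths are at most $(3/4)^k|I|$. Thus
\[
g_I\le\sum_{k\ge0}(3/4)^{k/2}\Big(\sum_{I'\in\cD_k(I)}|I'|^{-1}\|\chi_{I'}\|_{I'}^2\Big)^{1/2},
\]
and Minkowski's inequality gives $\sum_Ig_I^2\le CS(\chi)^2$.

On $I$, the function $v-v_I$ is a polynomial, and it vanishes if $I$ is a root. It follows that $d_I(v)\le g_I$, that $E(v)^2\le C\sum_Rg_R^2$, and that $v-\Pi_Iv=v_I-\Pi_Iv_I$ on $I$. With $I=I_t^\pm$ the last identity gives $\sigma_t^\pm(v)=\sigma_t^\pm(\chi)-\Pi_Iv_I(t^\pm)$, and $|\Pi_Iv_I(t^\pm)|\le Cg_I$. This bounds $S(v)$. Finally, $[v](t)$ equals $\sigma_t^+(\chi)-\sigma_t^-(\chi)$, plus $[\chi_I](t)$ if $t=\gamma_I$. This bounds $J(v)$.
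\end{proof}

\begin{lemma}[A Hilbert transform for nested grids]\label{lem:H}
There is a linear map $H:X\to X$ such that
\[
\|Hu\|_a\le C\|u\|_a,\qquad |Hu|_*\le CS(u),\qquad b(u,Hu)\ge C^{-1}S(u)^2-CJ(u)^2 .
\]
\end{lemma}

\begin{proof}
Let $\psi_I=\Psi_I\delta_Iu$, which has values in $V_I$, and let $H_0u=\sum_I\psi_I\in X$. By \eqref{eq:psi} we have $\sigma_t^-(\psi)=\sigma_t^-(u)$ and $\sigma_t^+(\psi)=-\sigma_t^+(u)$. Lemma~\ref{lem:synth} then gives $|H_0u|_*\le CS(u)$.

\smallskip\noindent$\bullet$ \emph{Positivity.} Put $\Phi_I=\frac12(|p_I|^2+|s_I|^2)$. The first line of \eqref{eq:rec} yields
\begin{multline*}
m\big(p_I,\delta_Iu(\beta^-)\big)+m\big(s_I,\delta_Iu(\alpha^+)\big)\\
=\Phi_I-\Phi_{I^-}-\Phi_{I^+}+\tfrac12\big(|\delta_Iu(\alpha^+)|^2+|\delta_Iu(\beta^-)|^2+|p_{I^-}|^2+|s_{I^+}|^2\big).
\end{multline*}
We insert this in \eqref{eq:ibp} with $\psi=\psi_I$ and use the second line of \eqref{eq:rec}. With $j=[u](\gamma)$ we obtain
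\begin{multline*}
b(u,\psi_I)=\Phi_I-\Phi_{I^-}-\Phi_{I^+}+Q(\delta_Iu,z_I)\\
+m\big(j,z_I-\delta_Iu(\gamma^+)\big)+\tfrac12|j|^2-m\big([u](\alpha),\delta_Iu(\alpha^+)\big).
\end{multline*}
By Lemma~\ref{lem:local}, Young's inequality and \eqref{eq:rec}, the term $Q$ and the two terms containing $j$ add up to at least
\[
C^{-1}\big(d_I(u)^2+|p_{I^-}|^2+|s_{I^+}|^2\big)-C|j|^2 .
\]
Now sum over $I$. The terms $\Phi$ telescope to $\sum_R\Phi_R$, since $\Phi$ vanishes on leaves. The last terms add up to $-\sum_tm([u](t),\sigma_t^+(u))\ge-J(u)S(u)$. In view of \eqref{eq:S},
\begin{equation}\label{eq:H0}
b(u,H_0u)\ge C_1^{-1}S(u)^2-CJ(u)^2 .
\end{equation}

\noindent$\bullet$ \emph{The case $q\ge1$.} We take $H=H_0$ and bound $\|Hu\|_a$. Since $\psi_I\perp\PP_{q-1}(I)$, we can write $\psi_I=w_I+y_I$, where $w_I\in W_I\otimes V$ and $y_I$ is a vector of $V$ times the Legendre polynomial $P_I$ of degree $q$ on $I$. Both parts have $a$-norm at most $C\|\delta_Iu\|_a$, and the $w_I$ are mutually orthogonal. For $I'\subset I$, comparison of leading coefficients gives $\int P_IP_{I'}=(|I'|/|I|)^q\int P_{I'}^2$. As $\sum_{I'\in\cD_k(I)}\int P_{I'}^2\le\int P_I^2$, it follows that
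\[
\Big|\int a\Big(y_I,\sum_{I'\in\cD_k(I)}y_{I'}\Big)\Big|\le(3/4)^{qk}\|y_I\|_a\Big(\sum_{I'\in\cD_k(I)}\|y_{I'}\|_a^2\Big)^{1/2}.
\]
Summing over $I$ and $k$ gives $\|\sum_Iy_I\|_a^2\le C\sum_I\|y_I\|_a^2$. Hence $\|Hu\|_a^2\le C\sum_I\|\delta_Iu\|_a^2\le C\|u\|_a^2$.

\smallskip\noindent$\bullet$ \emph{The case $q=0$.} Here $H_0$ is not uniformly bounded in $\|\cdot\|_a$, and we remove the means of the $\psi_I$ at a distance of $n\ge1$ generations, with $n$ to be chosen. For a split interval $I$ that is not a root, let $I^*=I^+$ if $I$ is a left child and $I^*=I^-$ if $I$ is a right child. Define
\[
g_I=\frac1{|I^*|}\int_I\sum_{I'\in\cD_n(I)}\psi_{I'},\qquad H_1u=\sum_Ig_I\mathbf 1_{I^*},\qquad H=H_0-H_1 .
\]
Because the spaces $V_I$ are nested, $g_I\in V_I$, and so $H_1u\in X$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:g}
\sum_I|g_I|^2\le C(3/4)^n\sum_Id_I(u)^2,
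\end{equation}
with $C$ independent of $n$. The piece $\mathbf 1_{I^*}$ is nonzero at $\beta_I^-$ only if $I$ is a left child, and at $\alpha_I^+$ only if $I$ is a right child. Each sum $\sigma_t^\pm$ for the family $(g_I\mathbf 1_{I^*})$ therefore has at most one nonzero term, and Lemma~\ref{lem:synth} gives $|H_1u|_*\le CS(u)$.

Next,
\[
b(u,g_I\mathbf 1_{I^*})=m\big(u(\beta_{I^*}^-)-u(\alpha_{I^*}^-),g_I\big)=m\big(p_{I^*}-s_{I^*}+[u](\alpha_{I^*}),g_I\big).
\]
If $I$ is a left child, then $s_{I^*}=s_{I^+}$ and $p_{I^*}=p_I-\delta_Iu(\beta_I^-)$, and both $s_{I^+}$ and $p_I$ occur in \eqref{eq:S}. If $I$ is a right child, the same holds with the two sides exchanged. Each node equals $\alpha_{I^*}$ for at most two intervals $I$. By \eqref{eq:g},
\[
|b(u,H_1u)|\le C(3/4)^{n/2}S(u)\big(S(u)+J(u)\big).
\]
We fix $n$, an absolute constant, so large that \eqref{eq:H0} holds for $H$ with $2C_1$ in place of $C_1$.

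It remains to bound $\|Hu\|_a$. Write $Hu=\sum_kw_k$, where $w_k$ collects the $\psi_I$ of generation $k$ and, if $k>n$, the terms $-g_I\mathbf 1_{I^*}$ with $I$ of generation $k-n$. By the definition of $g_I$, $\|w_k\|_a^2$ is at most $C$ times the sum of the $\|\delta_Iu\|_a^2$ over generation $k$. For $k>n$, the function $w_k$ is supported in the intervals of generation $k-n$ and has mean zero on each of them. It is also constant on each interval of generation $k+1$. Its components in \eqref{eq:decomp} thus belong to the generations $k-n,\dots,k$. Hence $w_k$ and $w_l$ are orthogonal when $k,l>n$ and $|k-l|>n$, and $\|Hu\|_a^2\le C(n+1)\sum_k\|w_k\|_a^2\le C\|u\|_a^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
To control $E(u)$ we use the usual test function $y=(t-\alpha_R)(\Pi_Ru)'$ on each root $R$. It belongs to $X$, and the inverse inequalities give $\|y\|_a\le C\|u\|_a$ and $|y|_*\le CE(u)$. Since $y(\alpha_R^+)=0$ and $\varrho_R\perp y'$,
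\[
b(u,y)=\sum_R\Big\{\int_R(t-\alpha_R)|(\Pi_Ru)'|^2+m\big(p_R,y(\beta_R^-)\big)\Big\}\ge C^{-1}E(u)^2-CS(u)^2 .
\]
Let $v=\Lambda u+Hu+\tau y$ with $0<\tau\le1$. By \eqref{eq:energy} and Lemma~\ref{lem:H},
\[
B(u,v)\ge(\Lambda-C)\|u\|_a^2+(\Lambda/2-C)J(u)^2+(C^{-1}-C\tau)S(u)^2+\tau C^{-1}E(u)^2 .
\]
Taking $\tau$ small and $\Lambda$ large, we obtain $B(u,v)\ge C^{-1}\tn u^2$ and $\tn v\le C\tn u$.
\end{proof}

\section{The space-time solver}\label{sec:solver}

System \eqref{eq:scheme} is block lower triangular with one block per root, so the roots can serve as time windows. It therefore suffices to treat the case of a single root $(0,T]$. If $\cR$ is uniform, one may instead add ancestors to $\cD$ and treat the whole time interval at once. We also discard the splits that no grid uses.

We give the root polynomial the index $0$, so that $\delta_0=\Pi_\cR$ and $V_0=V$. The stationary problems are given by the forms
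\[
A_0=T^{-1}m+a\quad\text{on }V_0,\qquad A_I=|I|^{-1}m+a\quad\text{on }V_I,\quad I\in\cD^\circ.
\]
Thus $A_I$ is the mixed discretization of $\omega/|I|-\nabla\cdot\bD\nabla$ on the elements active in $I$, with homogeneous Dirichlet conditions on the inactive faces. It is the matrix of one backward Euler step on that region. By \eqref{eq:decomp},
\[
N=(q+1)\sum_I\dim V_I,
\]
where here and in \eqref{eq:A} the sum includes the index $0$. We identify bilinear forms with their matrices in a basis adapted to \eqref{eq:decomp} and orthonormal in time.

Suppose that symmetric preconditioners $\tilde A_I$ are given, with
\begin{equation}\label{eq:kappa}
A_I\le\tilde A_I\le\kappa A_I\qquad\text{for all }I.
\end{equation}
Only the action of $\tilde A_I^{-1}$ will be used. Exact solves correspond to $\kappa=1$. A \emph{sweep} consists of $q+1$ applications of each $\tilde A_I^{-1}$ and $O(N)$ further operations, where the implied constant depends only on $q$ and on the number of unknowns per element.

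\begin{theorem}\label{thm:solver}
There is a linear map $Z$, whose application costs at most $C\kappa\log(2\kappa)$ sweeps, such that the iteration $U^{n+1}=U^n+Z(\ell-BU^n)$ satisfies
\[
\tn{U-U^n}\le2^{-n}\,\tn{U-U^0}
\]
for all data and all $U^0\in X$. The constant $C$ depends only on $q$. In particular, if $\kappa$ is bounded and each $\tilde A_I^{-1}$ is applied in $O(\dim V_I)$ operations, the error is reduced by a factor $\varepsilon\le1/2$ in $O(N\log(1/\varepsilon))$ operations.
\end{theorem}

For example, $\tilde A_I$ may be a multigrid method, or a substructuring method with a coarse space such as \cite{CMW}. The number of subdomains and the coefficients affect the iteration count only through the stationary quantity $\kappa$.

The form $B$ is not uniformly bounded in the norm $\tn\cdot$, so Theorem~\ref{thm:stab} does not suffice by itself. In Lemma~\ref{lem:tri} we isolate the unbounded part of $B$, and we then build it into the preconditioner.

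\subsection{The triangular part of the time derivative}
The split right children that end at a given node form a \emph{chain}, and so do the split left children that start at a given node. Every split interval other than a root lies in exactly one chain. For $I$ in a chain, let $\hat u_I$ be the value of $\delta_Iu$ at the common endpoint, taken from inside $I$. We order a chain of right children from fine to coarse and a chain of left children from coarse to fine, and we write $I'\prec I$ if $I'$ precedes $I$ in the same chain. Define
\[
\Theta(u,v)=\sum_{I'\prec I}m(\hat u_{I'},\hat v_I),\qquad \sigma_\cC(u)=\sum_{I\in\cC}\hat u_I\quad\text{for a chain }\cC.
\]
The sum $\sigma_\cC(u)$ differs from the corresponding $\sigma_t^\pm(u)$ only by an endpoint value of $\delta_Iu$ with $I=I_t^\pm$. Hence
\begin{equation}\label{eq:Schain}
C^{-1}S(u)^2\le\sum_{I\in\cD^\circ}d_I(u)^2+\sum_\cC|\sigma_\cC(u)|^2\le CS(u)^2 .
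\end{equation}

\begin{lemma}\label{lem:tri}
For any number of roots and all $u,v\in X$,
\[
|b(u,v-\Pi_\cR v)-\Theta(u,v)|\le C|u|_*|v|_* .
\]
\end{lemma}

\begin{proof}
We sum \eqref{eq:ibp} over $I$ with $\psi=\delta_Iv$, and we call a sum bounded if its modulus is at most $C|u|_*|v|_*$. The third and fourth terms of \eqref{eq:ibp} give bounded sums, because $z_I=p_{I^-}+\delta_Iu(\gamma^-)$. The fifth gives $\sum_tm([u](t),\sigma_t^+(v))$, which is bounded.

Consider the first term. If $I$ is a root or a left child, then $p_I$ occurs in \eqref{eq:S}, and these intervals contribute a bounded sum. If $I$ is a right child, then $p_I=\hat u_I+\sum_{I'\prec I}\hat u_{I'}$. This produces the part of $\Theta$ belonging to right children, plus the bounded sum of the $m(\hat u_I,\hat v_I)$.

In the second term, roots and right children likewise contribute a bounded sum. If $I$ lies in a chain $\cC$ of left children, then $-s_I=\sum_{I'\prec I}\hat u_{I'}-\sigma_\cC(u)$. This produces the rest of $\Theta$, minus the sum of the $m(\sigma_\cC(u),\sigma_\cC(v))$, which is bounded by \eqref{eq:Schain}.
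\end{proof}

\subsection{The iteration}
We return to a single root and introduce the block diagonal form
\begin{equation}\label{eq:A}
A(u,v)=\sum_I\int A_I(\delta_Iu,\delta_Iv),\qquad A(u,u)=\|u\|_a^2+T^{-1}\|\delta_0u\|^2+\sum_{I\in\cD^\circ}d_I(u)^2 .
\end{equation}
We define $\tilde A$ from the $\tilde A_I$ in the same way.

\begin{proof}[Proof of Theorem~\ref{thm:solver}]
\noindent$\bullet$ \emph{A triangular preconditioner.} We have $\Theta(u,u)=\frac12\sum_\cC|\sigma_\cC(u)|^2-\frac12\sum_I|\hat u_I|^2$, and $\frac12\sum_I|\hat u_I|^2\le C_0A(u,u)$. Put $\nu=C_0+1$ and
\[
M=\nu A+\Theta,\qquad G=\tfrac12(M+M^{\mathsf T}).
\]
Then
\begin{equation}\label{eq:G}
A(u,u)\le G(u,u)-\tfrac12\sum_\cC|\sigma_\cC(u)|^2\le\nu A(u,u).
\end{equation}
The identities
\[
u(0^+)=\delta_0u(0^+)+\sigma_0^+(u),\qquad u(T^-)=\delta_0u(T^-)+\sigma_T^-(u),
\]
\[
[u](\gamma_I)=[\delta_Iu](\gamma_I)+\sigma^+_{\gamma_I}(u)-\sigma^-_{\gamma_I}(u)
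\]
show that $J(u)^2+E(u)^2\le C(S(u)^2+T^{-1}\|\delta_0u\|^2)$. The first of them also gives $T^{-1}\|\delta_0u\|^2\le C|u|_*^2$. With \eqref{eq:Schain} and \eqref{eq:G}, we conclude that the norm $\|u\|_G=G(u,u)^{1/2}$ is uniformly equivalent to $\tn u$. Moreover,
\[
|b(u,\delta_0v)|=\Big|m\big(u(T^-),\delta_0v(T^-)\big)-\int_0^Tm\big(\delta_0u,(\delta_0v)'\big)\Big|\le C|u|_*|v|_* .
\]
Lemma~\ref{lem:tri} now gives
\begin{equation}\label{eq:BM}
|(B-M)(u,v)|\le C\|u\|_G\|v\|_G .
\end{equation}

\noindent$\bullet$ \emph{Costs.} Multiplication by $A$, and by the form $\int a$, is block diagonal and sparse. The form $b$ is applied element by element, after passing from the multiwavelet basis to Legendre coefficients on $\cT_K$. This change of basis costs $O(1)$ per step of $\cT_K$.

To multiply by $\Theta$ or $\Theta^{\mathsf T}$, we traverse each chain and keep a running sum of the $\hat u_I$. If we move from fine to coarse, this sum lies in the current space $V_I$. If we move from coarse to fine, only its restriction to $V_I$ is needed from then on, since $m$ does not couple different elements. The cost is $O(\dim V_I)$ per interval in both cases. So multiplication by $B$, $M$, $G$ and their transposes costs $O(N)$.

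The matrix $\tilde M=\nu\tilde A+\Theta$ is block triangular for the order $\prec$, and its diagonal blocks are copies of the $\nu\tilde A_I$. With the same running sums, $\tilde M^{-1}$ or $\tilde M^{-\mathsf T}$ is applied by substitution in one sweep.

\smallskip\noindent$\bullet$ \emph{Approximate inverses of $M$ and $M^{\mathsf T}$.} Operator norms are taken with respect to $G$ on $X$, and to $\mathbf G=\operatorname{diag}(G,G)$ on $X\times X$. Call a matrix $Y$ \emph{cheap} if for each $\epsilon\in(0,1)$ there is a linear map $Z_\epsilon$ with $\|1-Z_\epsilon Y\|\le\epsilon$ that costs at most $C(\epsilon)\kappa\log(2\kappa)$ sweeps. Here $C(\epsilon)$ may depend only on $\epsilon$ and $q$.

The symmetric part $\tilde G=G+\nu(\tilde A-A)$ of $\tilde M$ satisfies $G\le\tilde G\le\nu\kappa G$, by \eqref{eq:kappa} and \eqref{eq:G}. If $w=(1-\tilde M^{-1}M)u$, then
\[
\|w\|_{\tilde G}^2=\tilde M(w,w)=(\tilde G-G)(u,w)\le\Big(1-\frac1{\nu\kappa}\Big)\|u\|_{\tilde G}\|w\|_{\tilde G}.
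\]
So $n$ steps of the Richardson iteration for $M$, preconditioned by $\tilde M$, reduce the error in the $G$-norm by the factor $(\nu\kappa)^{1/2}(1-1/(\nu\kappa))^n$. Hence $M$ is cheap. The same argument applies to $M^{\mathsf T}$.

\smallskip\noindent$\bullet$ \emph{From $M$ to $B$.} We use shifted skew-symmetric splittings, a standard device (see \cite{BGN}), together with the following observation. Suppose that $Y$ is cheap, that multiplication by $Y'$ costs $O(N)$, and that $\|1-\tau Y^{-1}Y'\|\le\rho<1$ with $\tau$ and $\rho$ depending only on $q$. Then $Y'$ is cheap. Indeed,
\[
1-\tau Z_\epsilon Y'=(1-\tau Y^{-1}Y')+(1-Z_\epsilon Y)\,\tau Y^{-1}Y'
\]
has norm at most $\rho+2\epsilon$. We take $\epsilon=(1-\rho)/4$ and perform a fixed number of Richardson steps for $Y'$ with the preconditioner $\tau Z_\epsilon$.

The matrix $M-G$ is skew-symmetric, and so are
\[
\mathbf K=\begin{pmatrix}0&M-G\\M-G&0\end{pmatrix},\qquad \mathbf B=\begin{pmatrix}0&B\\-B^{\mathsf T}&0\end{pmatrix}.
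\]
To estimate norms we may use a $G$-orthonormal basis, in which $\mathbf G=1$. Then $\|\mathbf B-\mathbf K\|\le C_2$ by \eqref{eq:BM}. By Theorem~\ref{thm:stab}, the singular values of $B$, and hence those of $\mathbf B$, are at least $1/C_3$. Put $\mu=1+C_2^2$ and
\[
Y_0=\mathbf G+\mathbf K,\qquad Y_1=\mu\mathbf G+\mathbf K,\qquad Y_2=\mathbf G+\mathbf B,\qquad Y_3=\mathbf B .
\]
In the variables $(u_1\pm u_2)/\sqrt2$ the matrix $Y_0$ becomes $\operatorname{diag}(M,M^{\mathsf T})$, so it is cheap. Any skew-symmetric matrix $\mathbf S$ satisfies $\|(s+\mathbf S)x\|^2=s^2\|x\|^2+\|\mathbf Sx\|^2$ for real $s$. Therefore
\begin{align*}
\|1-\mu^{-1}Y_0^{-1}Y_1\|&=(1-\mu^{-1})\,\|(1+\mathbf K)^{-1}\mathbf K\|\le1-\mu^{-1},\\
\|1-Y_1^{-1}Y_2\|&=\big\|(\mu+\mathbf K)^{-1}\big(\mu-1-(\mathbf B-\mathbf K)\big)\big\|\le\mu^{-1}\big((\mu-1)^2+C_2^2\big)^{1/2}=(1-\mu^{-1})^{1/2},\\
\|1-Y_2^{-1}Y_3\|&=\|(1+\mathbf B)^{-1}\|\le(1+C_3^{-2})^{-1/2}.
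\end{align*}
Applying the observation three times, we find that $\mathbf B$ is cheap. Let $Z_\epsilon$ be the corresponding map, and let $Zg$ be the second component of $Z_\epsilon(g,0)$. Since $\mathbf B(0,u)=(Bu,0)$, we have $\|u-ZBu\|_G\le\epsilon\|u\|_G$. For $\epsilon$ small, depending only on $q$, this gives $\tn{u-ZBu}\le\frac12\tn u$.
\end{proof}

\begin{remark}
The parameters of this nested iteration depend only on $q$ and $\kappa$, and we have not tried to optimize them. A simpler method has no parameters and loses only a factor $L$. A chain has at most $L$ members, so $\tn u^2\le CL\,A(u,u)$ and $|\Theta(u,v)|\le CL\,A(u,u)^{1/2}A(v,v)^{1/2}$. By \eqref{eq:BM} and Theorem~\ref{thm:stab}, the singular values of $\tilde A^{-1/2}B\tilde A^{-1/2}$ lie in $[1/(C\kappa),CL]$. Conjugate gradients on $B^{\mathsf T}\tilde A^{-1}BU=B^{\mathsf T}\tilde A^{-1}\ell$, preconditioned by $\tilde A$, therefore need $O(\kappa L)$ iterations per digit. All the stationary solves in an application of $\tilde A^{-1}$ are independent of each other.
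\end{remark}

\subsection{Arbitrary contrasts}
For the spatial discretization used in \cite{HJJKR}, hypothesis \eqref{eq:kappa} can be met for every pattern of coefficients. We compare $A_I$ with a graph Laplacian, in the manner of \cite{BHV}, and use the following theorem of Kyng and Sachdeva \cite[Theorem~3.1]{KS}.

Let $\mathsf L$ be the Laplacian of a connected weighted graph with $n$ vertices and $e$ edges, and let $s>1$. A randomized algorithm computes a permuted Cholesky factorization of a matrix $\tilde{\mathsf L}$ that satisfies $\frac12\mathsf L\le\tilde{\mathsf L}\le\frac32\mathsf L$ with probability at least $1-2n^{-s}$. Its expected running time and the expected number of nonzero entries in the factor are $O(s^2e\log^3n)$.

\begin{corollary}\label{cor:contrast}
Consider lowest order Raviart-Thomas elements on a shape-regular mesh. Suppose that $D_K|\xi|^2\le\xi^{\mathsf T}\bD\xi\le\Lambda D_K|\xi|^2$ on each $K$, with arbitrary numbers $D_K>0$. Given the element matrices, a randomized algorithm reduces the error for \eqref{eq:scheme} in the norm $\tn\cdot$ by a factor $\varepsilon\le1/2$, with probability at least $1-2N^{-2}$, in
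\[
O\big(N\log^3N\,\log(1/\varepsilon)\big)
\]
expected arithmetic operations. The implied constant depends only on $q$, $\Lambda$ and the shape regularity.
\end{corollary}

\begin{proof}
A field $\bw\in\Sigma(K)$ is determined by its fluxes $w_F$ through the faces of $K$. By scaling, $(\bD^{-1}\bw,\bw)_K$ is equivalent to $D_K^{-1}h_K^{2-d}\sum_Fw_F^2$, where $h_K$ is the diameter of $K$. The right-hand side of \eqref{eq:flux} equals $\sum_F(c_K-\lambda_F)w_F$. Hence $A_I(u,u)$ is equivalent to
\[
\sum_{K\text{ active}}\Big\{\frac{c_K^2}{|I|}\int_K\omega+D_Kh_K^{d-2}\sum_{F\subset\partial K}(c_K-\lambda_F)^2\Big\},
\]
where $\lambda_F=0$ on inactive and boundary faces, and $|I|$ stands for $T$ if $I=0$. This is the Laplacian form of a connected graph with $n=\dim V_I+1$ vertices and $O(n)$ edges, restricted to vectors that vanish at the additional vertex.

For each $I$ we apply the theorem of Kyng and Sachdeva with $s=3\log N/\log n$, where we may assume $N\ge2$. The failure probability is at most $2N^{-3}$ and the expected cost is $O(n\log^3N)$. Let $\tilde A_I$ be a fixed multiple of $\tilde{\mathsf L}$ with the row and column of the additional vertex removed. With probability at least $1-2N^{-2}$, \eqref{eq:kappa} holds for all $I$ with $\kappa$ bounded, and each $\tilde A_I^{-1}$ is applied by two triangular solves. Theorem~\ref{thm:solver} completes the proof.
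\end{proof}

\section{Accuracy in time}\label{sec:acc}

In this section the number of roots is again arbitrary.

\subsection{Comparison with the fine conforming solution}
Let $\bar X$ be the space in which all elements and faces use the leaves of $\cD$ as their grid, and let $\bar U\in\bar X$ be the corresponding solution. The experiments in \cite{HJJKR} suggest that $U$ is as accurate as $\bar U$ if the short steps are placed where the solution varies. The next theorem makes this precise in the norm
\[
\|e\|_{\rm en}^2=\|e\|_a^2+\sum_{I\in\cD^\circ}d_I(e)^2 .
\]

\begin{theorem}\label{thm:quasi}
We have $\|\bar U-U\|_{\rm en}\le CL\min_{w\in X}\|\bar U-w\|_{\rm en}$.
\end{theorem}

The square of the minimum is the sum over $I$ of the squared distances from $\delta_I\bar U$ to $W_I\otimes V_I$ in the norm of $\int_I(|I|^{-1}m+a)$. It therefore vanishes if each $\delta_I\bar U$ is supported in the region that is active in $I$.

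\begin{proof}
Let $w$ be the minimizer and $e=\bar U-w$. By orthogonality, $\Pi_\cR e=0$. Each sum $\sigma_t^\pm(e)$ has at most $L$ terms, so $S(e)\le CL^{1/2}\|e\|_{\rm en}$. Lemma~\ref{lem:synth}, applied in $\bar X$, gives $|e|_*\le CL^{1/2}\|e\|_{\rm en}$.

Let $v\in X$. Then $|\Theta(e,v)|\le CL\|e\|_{\rm en}|v|_*$. Integrating by parts, with $t$ running over the nodes of $\cR$, we find
\[
b(e,\Pi_\cR v)=-\sum_tm\big(e(t^-),[\Pi_\cR v](t)\big)=-\sum_tm\big(\sigma_t^-(e),[v](t)-\sigma_t^+(v)+\sigma_t^-(v)\big),
\]
which is at most $C|e|_*|v|_*$ in modulus. Lemma~\ref{lem:tri}, applied in $\bar X$, now yields $|B(e,v)|\le CL\|e\|_{\rm en}\tn v$. Since $X\subset\bar X$, we have $B(U-w,v)=B(e,v)$. Theorem~\ref{thm:stab} gives $\tn{U-w}\le CL\|e\|_{\rm en}$, and the triangle inequality concludes the proof.
\end{proof}

\subsection{Order of convergence}
Let $V^\perp$ be the $a$-orthogonal complement in $V$ of $\{v:|v|=0\}$. On $V^\perp$ the form $m$ is an inner product, and $m(\cA u,v)=a(u,v)$ defines a self-adjoint positive operator $\cA$. The solution $u_h$ of \eqref{eq:semi} takes values in $V^\perp$.

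\begin{theorem}\label{thm:order}
Let $\Delta t$ be the length of the longest root. If $u_h\in H^{q+1}(0,T;V)$, then
\[
\|u_h-U\|+\Delta t^{1/2}\|u_h-U\|_a\le C\Delta t^{q+1}\cN,\qquad \cN=\|\partial_t^{q+1}u_h\|+\|\partial_t^q\cA u_h\| .
\]
\end{theorem}

For $q=0$, the standard energy estimate gives $\cN^2\le2\|\omega^{-1/2}f\|^2_{L^2(\Omega\times(0,T))}+2a(u_h(0),u_h(0))$. Backward Euler with arbitrary nested local steps is thus first order accurate in the concentration, with an absolute constant.

\begin{proof}
Let $\pi u_h\in X$ be the polynomial of degree $q$ on each root $R$ such that $e=u_h-\pi u_h$ vanishes at $\beta_R^-$ and is orthogonal to $\PP_{q-1}(R)$. We use two estimates for each scalar component $u$ of $u_h$ in an $m$-orthonormal eigenbasis of $\cA$. With norms in $L^2(R)$, they read
\begin{gather}
\|e\|+|R|\,\|e'\|+|R|^{1/2}|e(\alpha_R^+)|\le C|R|^{q+1}\|u^{(q+1)}\|,\label{eq:radau1}\\
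\|e\|^2\le C|R|^{2q+1}\|u^{(q)}\|\,\|u^{(q+1)}\| .\label{eq:radau2}
\end{gather}
The first is standard \cite{Thomee}. For the second, let $g$ be $u^{(q)}$ minus its mean on $R$. Since $\pi$ is bounded in the maximum norm and reproduces $\PP_q(R)$, we have $\max|e|\le C|R|^q\max|g|$. Since $g$ has a zero, $\max|g|^2\le2\|g\|\,\|g'\|$. Multiplying \eqref{eq:radau2} by the eigenvalue and summing over components and roots, we obtain $\|e\|_a\le C\Delta t^{q+1/2}\cN$.

\smallskip\noindent$\bullet$ \emph{The flux.} Let $v\in X$. The definition of $\pi$ gives $b(e,\Pi_\cR v)=0$. With $\varrho_R$ and $s_R$ formed from $v$, it follows that
\[
b(e,v)=\sum_R\Big\{\int_Rm(e',\varrho_R)+m\big(e(\alpha_R^+),s_R\big)\Big\}.
\]
Since $\|\varrho_R\|_R^2\le|R|\sum_{I\subseteq R}d_I(v)^2$, estimate \eqref{eq:radau1} gives $|b(e,v)|\le C\Delta t^{q+1/2}\cN S(v)$. The scheme is consistent, so $\xi=U-\pi u_h$ satisfies $B(\xi,v)=B(e,v)$. By Theorem~\ref{thm:stab},
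\begin{equation}\label{eq:xi}
\|e\|_a+\tn\xi\le C\Delta t^{q+1/2}\cN,
\end{equation}
which bounds $\|u_h-U\|_a$.

\smallskip\noindent$\bullet$ \emph{The concentration.} Let $\varphi(t)\in V^\perp$ solve $-m(\varphi',v)+a(\varphi,v)=m(u_h-U,v)$ for all $v\in V$, with $\varphi(T)=0$. Then $\|\varphi'\|^2+\|\cA\varphi\|^2\le\|u_h-U\|^2$. Let $\zeta=\varphi-\varphi(\alpha_R)$ on each root $R$. The argument for \eqref{eq:radau2}, with $q=0$, gives $\|\zeta\|_a\le C\Delta t^{1/2}\|u_h-U\|$. As $\varphi-\zeta\in X$, Galerkin orthogonality yields
\[
\|u_h-U\|^2=B(u_h-U,\varphi)=B(e,\zeta)-B(\xi,\zeta).
\]
For any piecewise smooth $w$, integration by parts gives
\[
b(w,\zeta)=\sum_R\int_Rm\big(w(\beta_R^-)-w,\varphi'\big).
\]
For $w=e$ this is at most $\|e\|\,\|\varphi'\|$ in modulus. For $w=\xi$ we write
\[
\xi(\beta_R^-)-\xi=p_R-\varrho_R+\big(\Pi_R\xi(\beta_R^-)-\Pi_R\xi\big),
\]
with $p_R$ and $\varrho_R$ formed from $\xi$, and obtain the bound $C\Delta t^{1/2}|\xi|_*\|\varphi'\|$. Altogether,
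\[
\|u_h-U\|\le\|e\|+C\Delta t^{1/2}\big(\|e\|_a+\tn\xi\big),
\]
and \eqref{eq:radau1} and \eqref{eq:xi} complete the proof.
\end{proof}

\begin{remark}[Non-nested grids can lock]\label{rem:lock}
Theorem~\ref{thm:order}, with $\Delta t$ the longest step, is false without some compatibility between the grids. Take lowest order elements and an element $K$ with no face on $\partial\Omega$. Give two faces of $K$ time grids with no common node in $(0,T)$, and give all other faces and elements their common refinement. Let $\bD=D_K\pmb I$ on $K$ and let $D_K\to\infty$, with the mesh, the grids and the other coefficients fixed.

Let $1_K\in V$ have $c=1$ on $K$ and all other components zero. Define $w$ by $a(w,v)=m(1_K,v)$ for all $v\in V$, and choose the data so that $u_h=t^{q+1}w$. Then $\cN$ stays bounded. The concentration of $w$ on $K$ stays bounded below, because
\[
m(1_K,w)=a(w,w)\ge m(1_K,v)^2/a(v,v)
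\]
for the vector $v$ equal to $1$ on $K$ and its faces and $0$ elsewhere, and $a(v,v)$ does not depend on $D_K$.

On the other hand, \eqref{eq:energy} keeps $\|U\|_a$ bounded, which forces $c_K-\lambda_F\to0$ on both faces. The computed $c_K$ therefore approaches the functions that are piecewise polynomial on both grids, that is, $\PP_q(0,T)$. So $\liminf\|u_h-U\|$ is bounded below by a positive number that does not depend on the time steps.
\end{remark}

\section{Conclusion}

For nested time grids, implicit local time stepping with mixed finite elements is uniformly stable, and its linear system costs no more to solve, up to a constant factor, than stationary problems of the same total size. The constant depends only on the degree in time. The method thus inherits the scalability and the robustness to heterogeneity of any stationary solver, however long the time interval and however different the time steps. The error in time obeys estimates with the same independence of the mesh and of the coefficients.

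The analysis uses the fact that each interface unknown lives on a grid no finer than those of its neighbors. It does not cover an interface unknown on the finer grid, nor the Robin coupling of \cite{HJJKR}. The results are theoretical, and the practical size of the constants remains to be measured. Dominant advection is a natural next case.

\begin{thebibliography}{99}\small

\bibitem{Alpert} B.~K. Alpert, \emph{A class of bases in $L^2$ for the sparse representation of integral operators}, SIAM J. Math. Anal., 24 (1993), pp.~246--262.

\bibitem{Andreev} R.~Andreev, \emph{Wavelet-in-time multigrid-in-space preconditioning of parabolic evolution equations}, SIAM J. Sci. Comput., 38 (2016), pp.~A216--A242.

\bibitem{AB} D.~N. Arnold and F.~Brezzi, \emph{Mixed and nonconforming finite element methods: implementation, postprocessing and error estimates}, RAIRO Mod\'el. Math. Anal. Num\'er., 19 (1985), pp.~7--32.

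\bibitem{BGN} Z.-Z. Bai, G.~H. Golub, and M.~K. Ng, \emph{Hermitian and skew-Hermitian splitting methods for non-Hermitian positive definite linear systems}, SIAM J. Matrix Anal. Appl., 24 (2003), pp.~603--626.

\bibitem{BGKL} P.~Birken, M.~J. Gander, N.~Kotarsky, and L.-D. Lu, \emph{Dirichlet-Neumann waveform relaxation for heterogeneous heat equations: continuous and time discrete $L^2$ analysis}, arXiv:2606.29987, 2026.

\bibitem{BHV} E.~G. Boman, B.~Hendrickson, and S.~Vavasis, \emph{Solving elliptic finite element systems in near-linear time with support preconditioners}, SIAM J. Numer. Anal., 46 (2008), pp.~3264--3284.

\bibitem{Cohen} M.~B. Cohen, J.~Kelner, R.~Kyng, J.~Peebles, R.~Peng, A.~B. Rao, and A.~Sidford, \emph{Solving directed Laplacian systems in nearly-linear time through sparse LU factorizations}, in Proc. 59th IEEE FOCS, 2018.

\bibitem{CMW} L.~C. Cowsar, J.~Mandel, and M.~F. Wheeler, \emph{Balancing domain decomposition for mixed finite elements}, Math. Comp., 64 (1995), pp.~989--1015.

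\bibitem{DSS} L.~Diening, R.~Stevenson, and J.~Storn, \emph{A quasi-optimal space-time FEM with local mesh refinements for parabolic problems}, arXiv:2502.13655, 2025.

\bibitem{EH} E.~Engstr\"om and E.~Hansen, \emph{Linearly convergent nonoverlapping domain decomposition methods for quasilinear parabolic equations}, arXiv:2308.15314, 2023.

\bibitem{ELV} R.~E. Ewing, R.~D. Lazarov, and P.~S. Vassilevski, \emph{Finite difference schemes on grids with local refinement in time and space for parabolic problems I}, Computing, 45 (1990), pp.~193--215.

\bibitem{GKM} M.~J. Gander, F.~Kwok, and B.~C. Mandal, \emph{Dirichlet-Neumann and Neumann-Neumann waveform relaxation algorithms for parabolic problems}, Electron. Trans. Numer. Anal., 45 (2016), pp.~424--456.

\bibitem{HJS} L.~Halpern, C.~Japhet, and J.~Szeftel, \emph{Optimized Schwarz waveform relaxation and discontinuous Galerkin time stepping for heterogeneous problems}, SIAM J. Numer. Anal., 50 (2012), pp.~2588--2611.

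\bibitem{HJJKR} T.-T.-P. Hoang, J.~Jaffr\'e, C.~Japhet, M.~Kern, and J.~E. Roberts, \emph{Space-time domain decomposition methods for diffusion problems in mixed formulations}, SIAM J. Numer. Anal., 51 (2013), pp.~3532--3559. Section numbers refer to arXiv:1303.5985.

\bibitem{JKVY} M.~Jayadharan, M.~Kern, M.~Vohral\'ik, and I.~Yotov, \emph{A space-time multiscale mortar mixed finite element method for parabolic equations}, SIAM J. Numer. Anal., 61 (2023), pp.~675--706.

\bibitem{Kaplan} S.~Kaplan, \emph{Abstract boundary value problems for linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa (3), 20 (1966), pp.~395--419.

\bibitem{KS} R.~Kyng and S.~Sachdeva, \emph{Approximate Gaussian elimination for Laplacians: fast, sparse, and simple}, in Proc. 57th IEEE FOCS, 2016. Theorem numbers refer to arXiv:1605.02353.

\bibitem{Logg} A.~Logg, \emph{Multiadaptive Galerkin methods for ODEs III: a priori error estimates}, SIAM J. Numer. Anal., 43 (2006), pp.~2624--2646.

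\bibitem{NS} M.~Neum\"uller and I.~Smears, \emph{Time-parallel iterative solvers for parabolic evolution equations}, SIAM J. Sci. Comput., 41 (2019), pp.~C28--C51.

\bibitem{Pet} S.~Petermichl, \emph{Dyadic shifts and a logarithmic estimate for Hankel operators with matrix symbol}, C. R. Acad. Sci. Paris S\'er. I Math., 330 (2000), pp.~455--460.

\bibitem{SR} M.~Soszy\'nska and T.~Richter, \emph{A priori error analysis of multirate time-stepping schemes for two-phase flow problems}, arXiv:2310.02620, 2023.

\bibitem{SZ} O.~Steinbach and M.~Zank, \emph{Coercive space-time finite element methods for initial boundary value problems}, Electron. Trans. Numer. Anal., 52 (2020), pp.~154--194.

\bibitem{SVW} R.~Stevenson, R.~van Veneti\"e, and J.~Westerdiep, \emph{A wavelet-in-time, finite element-in-space adaptive method for parabolic evolution equations}, Adv. Comput. Math., 48 (2022), article 17.

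\bibitem{Thomee} V.~Thom\'ee, \emph{Galerkin Finite Element Methods for Parabolic Problems}, 2nd ed., Springer, Berlin, 2006.

\end{thebibliography}

\end{document}
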